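\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theo*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{notation}[theo]{Notation}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Bru}{\mathrm{Br}_{\mathrm{ur}}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Gal}{\mathrm{Gal}}
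\newcommand{\img}{\mathrm{Im}}
\newcommand{\Ker}{\mathrm{Ker}}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\head}[1]{\par\bigskip{\bf #1}\par\nobreak\medskip}

\begin{document}

\title[Normic bundles and unramified Brauer groups]{Normic bundles of \'etale algebras and unramified Brauer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe combinatorially, and with explicit generators, the unramified Brauer group of the variety $N_{L/k}(x)=f(t_1,\dots,t_m)$. The field $k$, the \'etale $k$-algebra $L$, the number of variables and the nonzero rational function $f$ are arbitrary. The description extends to norm equations over a regular base scheme.
\end{abstract}

\maketitle

\section{Introduction}

Consider a field $k$, a nonzero \'etale $k$-algebra $L$, and a nonzero rational function $f\in k(t_1,\dots,t_m)$, where $m\ge 0$. Over the open set where $f$ is invertible, the equation
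$$N_{L/k}(x)=f(t_1,\dots,t_m)$$
defines a smooth variety $X_f$. Its unramified Brauer group $\Bru(X_f)$ is the Brauer group of any smooth compactification.

The main theorem of Bayer-Fluckiger and Lee \cite{BL} describes $\Bru(X_f)/\img(\Br(k))$, with generators, when $f$ is constant, $L$ has a cyclic factor of degree $p^n$, and $\mathrm{char}(k)\ne p$. Our purpose is to {\it let the right-hand side vary}, in any number of variables and with no hypothesis on $k$ or $L$. We attach to the equation a finite abelian group $C(L,f)$. It consists of classes of integer valued functions on finite Galois sets, subject to linear equations and congruences (Definition \ref{defC}). We prove the following (Theorems \ref{main}, \ref{gen} and \ref{cyc}).

\begin{theo*}
For all $k$, $L$ and $f$, there is an exact sequence
$$0\to \Bru(X_f)/\img(\Br(k))\to C(L,f)\xrightarrow{\ \partial\ } H^3(k,\Gm).$$
The map $\partial$ is a cup product with the leading coefficient of $f$, and every element of its kernel is represented by an explicit crossed product. We have $\partial=0$ if $k$ is a local or global field, or if $L$ has a cyclic factor.
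\end{theo*}

The exact sequence is proved with $\Spec k$ replaced by any regular base on which $L$ is unramified. In particular, $f$ may be a function on any smooth proper variety.

With several variables, the answer depends on how the components of $f=0$ meet. Here is an example (Corollary \ref{braid}). Let $A_L$ be the finite group of characters of the absolute Galois group of $k$ that are split by every factor of $L$.

\begin{theo*}
Let $f=a\prod_{1\le i<j\le m}(t_i-t_j)$, with $a\in k^\times$. Then
$$\Bru(X_f)/\img(\Br(k))\simeq\begin{cases}A_L[3]&\text{if } m=3 \text{ or } 4,\\ 0&\text{if } m\ge5.\end{cases}$$
For $m=4$, the elements of this group are the classes of the cyclic algebras
$$\Big(\frac{(t_1-t_2)(t_3-t_4)}{(t_1-t_3)(t_2-t_4)},\chi\Big),\qquad \chi\in A_L[3].$$
\end{theo*}

More generally, for a product of pairwise non-proportional linear forms over $k$, we find the first Aomoto cohomology group of the corresponding hyperplane arrangement, with coefficients in $A_L$ (Theorem \ref{arr}).

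Most earlier work on non-constant $f$ concerns one variable in characteristic $0$. Colliot-Th\'el\`ene, Harari and Skorobogatov \cite{CHS} computed the Brauer group of a partial compactification, which can be larger than $\Bru(X_f)$; see \cite{W14}. V\'arilly-Alvarado and Viray \cite{VV} constructed smooth compactifications for certain equations with $L$ cyclic. The closest result to ours is due to Wei \cite{W22}. For every $L$ and every non-constant $f\in k[t]$, he constructs a partial compactification with the correct Brauer group, and studies this group through an extension of two cohomology groups of auxiliary lattices. Liu \cite{Liu} makes the first of the two, the vertical part, explicit when $L$ is a Galois field. For particular equations in several variables see \cite{SS}, and for conic bundles over rational surfaces see \cite{Li}.

We use no compactification. The idea of testing residues on cyclic subgroups goes back to \cite{CTS}, and is used in \cite{W22}. The cochains of \S\ref{cochains} are those of Adamson \cite{A} and Snapper \cite{Sn}. The comparison of a torsor with its base by means of a complex, in \S\ref{unramified}, is in the spirit of \cite{HS} and \cite{D}.

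Sections \ref{notation} and \ref{cochains} are preparatory, and lead to the definition of $C(L,f)$. The exact sequence is proved in \S\ref{unramified}. Generators are given in \S\ref{generators}, where we also recover the theorem of \cite{BL}. Section \ref{several} contains computations in several variables, and \S\ref{hasse} a consequence for zero-cycles over number fields.

\section{Definitions and notation}\label{notation}

\head{Generalities}

We write $k_s$ for a separable closure of $k$, and $\cG_k=\Gal(k_s/k)$. For a scheme $Z$, set $\Br(Z)=H^2_{\text{\'et}}(Z,\Gm)$. If $Z$ is regular, integral and noetherian, this is a subgroup of the Brauer group of the function field.

\begin{theo}\label{purity}
Let $Z$ be regular, integral and noetherian.

{\rm (1)} $\Br(Z)$ is the intersection of the groups $\Br(\cO_{Z,z})$, for $z$ of codimension $1$.

{\rm (2)} $\Br(\PP^N_Z)=\Br(Z)$ for all $N$.
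\end{theo}

\begin{proof}
Part (1) is \cite[Theorem 1.2]{C}. Over a field, (2) is \cite[Theorem 6.1.3]{CTSk}. Hence a class on $\PP^N_Z$ agrees on the generic fibre, and so everywhere, with the pull-back of its value along a section.
\end{proof}

Let $H$ be a finite group, $M$ an $H$-lattice and $\xi\in H^2(H,M)$. If a linear form $w:M\to\Z$ is invariant under a subgroup $H'$, we obtain a character
$$w_*\xi\in H^2(H',\Z)=\Hom(H',\Q/\Z).$$

\begin{lemma}\label{detect}
{\rm (1)} Suppose that $H$ permutes a basis of $M$. Then $H^1(H,M)=0$. Moreover, $\xi=0$ if, for each basis element, with coordinate form $w$, the character $w_*\xi$ of its stabilizer is zero.

{\rm (2)} Suppose that $H$ is cyclic. Then $\xi=0$ if $w_*\xi=0$ for all $H$-invariant forms $w$.
\end{lemma}

\begin{proof}
Part (1) is Shapiro's lemma. Part (2) follows from periodicity and the duality between $\hat H^2(H,M)$ and $\hat H^{-2}(H,\Hom(M,\Z))$; see \cite[\S3.1]{NSW}.
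\end{proof}

\head{Norm equations}

Let $S$ be a regular, integral, separated noetherian scheme with function field $k$. The reader interested only in varieties in affine space can take $S=\Spec k$. Let $\tilde S\to S$ be a connected finite \'etale Galois cover with group $G$ and function field $E$. For an $S$-scheme $Z$, set $\tilde Z=Z\times_S\tilde S$.

Let $L$ be an \'etale $k$-algebra of rank $d\ge1$ split by $E$. It extends to a finite \'etale $\cO_S$-algebra. Let $\Omega$ be the $G$-set $\Hom_k(L,E)$, and set $\nu=\sum_{\omega\in\Omega}\omega\in\Z[\Omega]$.

Let $t=(t_1,\dots,t_m)$ and $f\in k(t)^\times$. Write the divisor of $f$ on $\A^m_{\tilde S}$ as
$$e=\sum_{\sigma\in\Sigma}e_\sigma\sigma\in\Z[\Sigma]^G,$$
where $\Sigma$ is the finite $G$-set of prime divisors with $e_\sigma\neq0$. Let $U\subset\A^m_S$ be the open set where $f$ is invertible, and let $X=X_f$ be the $U$-scheme $N_{L/k}(x)=f$. Then $\tilde X$ has the equation $\prod_{\omega\in\Omega}x_\omega=f$, and $gx_\omega=x_{g\omega}$ for $g\in G$. Thus $\tilde X\simeq\tilde U\times\Gm^{d-1}$ is a dense open subset of an affine space over $\tilde S$.

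\head{Valuations}

By a {\it valuation} of a field containing $k$ we mean a valuation with values in $\Z$, possibly trivial or not surjective, whose ring dominates a local ring of $S$. If the field contains $E$, the ring also dominates a unique local ring of $\tilde S$; the corresponding point is the {\it centre}. Set
$$\Bru(X/S)=\bigcap_R\Br(R)\subset\Br(k(X)),$$
where $R$ runs over the rings of the valuations of $k(X)$. If $S$ is proper over a field $k_0$, this is the usual unramified Brauer group of $k(X)$ over $k_0$. For $S=\Spec k$ we write $\Bru(X)$.

Let $v$ be a valuation of $E(t)$ with centre $s$. The ring $\cO_{\tilde S,s}[t]$ is factorial, so each $\sigma\in\Sigma$ has an equation $P_\sigma$ in it, unique up to $\cO_{\tilde S,s}^\times$. Set $v(\sigma)=v(P_\sigma)$. This gives a linear form $v:\Z[\Sigma]\to\Z$ with $v(e)=v(f)$.

\begin{lemma}\label{gauss}
Let $v$ be a valuation of $E(t)$, and let $\lambda\in\Z^\Omega$ satisfy $\sum\lambda_\omega=v(f)$. Then $v$ has an extension $w_{v,\lambda}$ to $E(X)$ with $w_{v,\lambda}(x_\omega)=\lambda_\omega$, which is fixed by every $g\in G$ fixing $v$ and $\lambda$.
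\end{lemma}

\begin{proof}
The Laurent polynomial ring $E(t)[x_\omega^{\pm1}]/(\prod x_\omega-f)$ is graded by $\Z[\Omega]/\Z\nu$. Give the homogeneous element $u\prod x_\omega^{n_\omega}$ the value $v(u)+\sum\lambda_\omega n_\omega$, and give any element the least value of its homogeneous components. This is a Gauss valuation, and its construction commutes with $G$.
\end{proof}

\section{Norm equations and cochains}\label{cochains}

\head{Cochains on $\Omega$}

\begin{notation}
For a $G$-module $A$, let $C^q(A)$ be the group of $G$-equivariant maps $\Omega^{q+1}\to A$, with the differential
$$\delta\varphi(\omega_0,\dots,\omega_{q+1})=\sum_j(-1)^j\varphi(\omega_0,\dots,\widehat{\omega_j},\dots,\omega_{q+1}).$$
For $\epsilon\in A^G$, the groups $C^q(A)\oplus C^{q+1}(\Z)$ form a complex under
\begin{equation}\label{cone}
(\varphi,\psi)\mapsto(\delta\varphi-\psi\epsilon,\,-\delta\psi).
\end{equation}
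We denote its cohomology in degree $q=2$ by $H_\Omega(G,A,\epsilon)$. Its elements are represented by equivariant maps $\varphi:\Omega^3\to A$ and $\psi:\Omega^4\to\Z$ with $\delta\varphi=\psi\epsilon$ and $\delta\psi=0$. Finally, set
$$M(A,\epsilon)=(A\oplus\Z[\Omega])/\Z(\epsilon-\nu).$$
\end{notation}

The formula $h\psi(\omega_0,\dots,\omega_q)=\sum_\omega\psi(\omega,\omega_0,\dots,\omega_q)\,\omega$ defines a bijection $h:C^{q+1}(\Z)\to C^q(\Z[\Omega])$, and
\begin{equation}\label{homotopy}
\delta h\psi+h\delta\psi=\psi\nu .
\end{equation}
Fix $\omega_*\in\Omega$. Through the map $g\mapsto g\omega_*$, cochains on $\Omega$ give homogeneous cochains of $G$.

\begin{lemma}\label{adamson}
Let $A$ be a permutation lattice, and $M=M(A,\epsilon)$. Sending $(\varphi,\psi)$ to $\varphi-h\psi$ gives an isomorphism
$$H_\Omega(G,A,\epsilon)\simeq\Ker\Big[H^2(G,M)\to\prod_{\omega\in\Omega}H^2(G_\omega,M)\Big],$$
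where $G_\omega$ is the stabilizer of $\omega$.
\end{lemma}

\begin{proof}
By \eqref{homotopy}, the formula defines a morphism from the complex \eqref{cone} to $C^\bullet(M)$. It is surjective. Indeed, a cochain with values in $M$ has a unique lift to $A\oplus\Z[\Omega]$ whose value at $(\omega_0,\dots,\omega_q)$ does not involve $\omega_0$, and this lift is equivariant.

The kernel consists of the pairs given by $\varphi=b\epsilon$ and $\psi(\omega,\omega_0,\dots,\omega_q)=b(\omega_0,\dots,\omega_q)$, with $b\in C^q(\Z)$. In terms of $b$, its differential $\delta'$ is $\delta$ with the term $j=0$ omitted. The operator $sb(\omega_0,\omega_1,\dots)=b(\omega_0,\omega_0,\omega_1,\dots)$ satisfies $s\delta'+\delta's=-1$ in positive degrees. Hence $H_\Omega(G,A,\epsilon)=H^2(C^\bullet(M))$.

The resolution $\Z[\Omega^{\bullet+1}]$ of $\Z$ gives a spectral sequence
$$E_1^{p,q}=\prod_{y\in G\backslash\Omega^{p+1}}H^q(G_y,M)\Longrightarrow H^{p+q}(G,M),$$
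whose row $q=0$ is $C^\bullet(M)$. As a $G_\omega$-module, $M=A\oplus\Z[\Omega\setminus\{\omega\}]$ is a permutation lattice. So the row $q=1$ vanishes, and the lemma follows.
\end{proof}

For $g\in G$ of prime power order, let $d_g$ be the least length of an orbit of $g$ on $\Omega$, and choose $\omega$ in an orbit of this length. For a $2$-cochain $\varphi$, set
$$\varphi[g]=\sum_{j=0}^{d_g-1}\varphi(\omega,g^j\omega,g^{j+1}\omega).$$

\begin{lemma}\label{cyclic}
For $n\in\Z$, the map $(\varphi,\psi)\mapsto\varphi[g]$ induces an isomorphism $H_\Omega(\langle g\rangle,\Z,n)\simeq\Z/\gcd(d_g,n)\Z$.
\end{lemma}

\begin{proof}
The map is well defined, since $(\delta\eta)[g]=d_g\,\eta(\omega,g\omega)$ for a $1$-cochain $\eta$. Let $O$ be the orbit of $\omega$. The subgroups of $\langle g\rangle$ are totally ordered, so $O$ is an equivariant retract of $\Omega$. By the prism formula, any two equivariant maps $\Omega\to\Omega$ induce homotopic maps on cochains. We may therefore replace $\Omega$ by $O$.

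The cochains are now the homogeneous cochains of a cyclic group $H$ of order $d_g$. As $H^3(H,\Z)=0$, our group is the cokernel of multiplication by $n$ on $H^2(H,\Z)$. Finally, $\varphi\mapsto\varphi[g]$ is the usual isomorphism $H^2(H,\Z)\simeq\Z/d_g\Z$.
\end{proof}

\head{The group $C(L,f)$}

\begin{defi}\label{defC}
Let $C(L,f)$ be the subgroup of $H_\Omega(G,\Z[\Sigma],e)$ formed by the classes $(\varphi,\psi)$ such that
\begin{equation}\label{cong}
v(\varphi[g])\equiv0\pmod{\gcd(d_g,v(f))}
\end{equation}
for every $g\in G$ of prime power order and every valuation $v$ of $E(t)$ fixed by $g$.
\end{defi}

By Lemma \ref{cyclic}, the condition does not depend on the choice of $\omega$. Set $M=M(\Z[\Sigma],e)$. By Lemma \ref{adamson}, we may regard $C(L,f)$ as a subgroup of $H^2(G,M)$. It is finite, and is killed by the degree of each factor of $L$.

The congruence \eqref{cong} depends only on $g$ and on the numbers $v(\sigma)$ modulo $d_g$, so there are finitely many conditions. If it holds for $v$, it holds for the multiples of $v$. We spell out the definition in three cases.

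\head{Galois fields}

Suppose that $L=E$ and $e\ne0$. Then $C^\bullet$ is the homogeneous cochain complex of $G$, and therefore
$$C(L,f)=\Ker\Big[H^2(G,\Z[\Sigma]/\Z e)\to\prod_{(g,v)}H^2(\langle g\rangle,\Z/v(f)\Z)\Big].$$

\head{One variable}

Suppose that $S=\Spec k$ and $m=1$. The valuations are the multiples of those given by the closed points of $\PP^1_E$. Thus \eqref{cong} amounts to two conditions on the divisor $\varphi[g]\in\Z[\Sigma]$. Its coefficient at each $\sigma$ fixed by $g$ must be divisible by $\gcd(d_g,e_\sigma)$, and its degree must be divisible by $\gcd(d_g,\deg f)$.

\head{Normal crossings}

Suppose that $m=0$ and that $\Sigma$ has strict normal crossings on $\tilde S$. Then the nonzero linear forms $v:\Z[\Sigma]\to\Z$ occurring in \eqref{cong} are exactly the following. Take a generic point $z$ of an intersection of elements of $\Sigma$, with $gz=z$. Give positive $g$-invariant weights to the $\sigma$ passing through $z$, and weight $0$ to the others.

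Indeed, if a valuation $v$ is fixed by $g$, then so is its centre $s$. We have $v(\sigma)>0$ if $s\in\sigma$, and $v(\sigma)=0$ otherwise. The intersection of the $\sigma$ containing $s$ has a single component through $s$, and we take its generic point for $z$. Conversely, local equations of the $\sigma$ through $z$ form a regular system of parameters of $\cO_{\tilde S,z}$. The ideals generated by the monomials of weight $\ge n$ in these parameters are stable under $g$, and they define a monomial valuation with the given weights.

For $S=\Spec k$ and any $m$, the same argument lists the conditions from an embedded resolution in $\PP^m_k$ of the complement of $U$, when one is available.

\section{Norm equations -- the unramified Brauer group}\label{unramified}

The data $S$, $L$ and $f$ are as in \S\ref{notation}. Our main result is the following.

\begin{theo}\label{main}
There is an exact sequence
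$$\Br(S)\to\Bru(X_f/S)\xrightarrow{\ \theta\ }C(L,f)\xrightarrow{\ \partial\ }H^3(S,\Gm).$$
\end{theo}

\begin{remark}\label{move}
It is enough that one factor of $L$ be unramified over $S$. Indeed, if $L=L_0\times L_1$, the equation can be written $N_{L_0/k}(x)=f/N_{L_1/k}(y)$, with the coordinates of $y$ counted among the variables $t$. We do not treat algebras all of whose factors ramify on $S$. This case does not arise when $S=\Spec k$, or when $S$ is a variety and $L$ comes from its ground field.
\end{remark}

The proof requires a lemma and two propositions.

\begin{lemma}\label{relative}
Let $\pi:V\to Z$ be a morphism of $S$-schemes. Assume that $\Gm\to\pi_*\Gm$ and $\Br(\tilde Z)\to\Br(\tilde V)$ are injective, and that $\Pic(\tilde Z)\to\Pic(\tilde V)$ is surjective. Let $\cM$ be the \'etale sheaf $\pi_*\Gm/\Gm$, and $M_\pi=\cM(\tilde Z)$. Let $\Br_\pi(V)$ be the group of classes in $\Br(V)$ whose pull-back to $\tilde V$ comes from $\tilde Z$.

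{\rm (1)} There is an exact sequence, functorial in $\pi$,
$$\Br(Z)\to\Br_\pi(V)\xrightarrow{\ \theta\ }H^2(G,M_\pi)\xrightarrow{\ \partial\ }H^3(Z,\Gm).$$

{\rm (2)} Let $\xi\in H^2(G,M_\pi)$, with image $\xi'\in H^2(Z,\cM)$. Up to sign, $\partial\xi$ is the coboundary of $\xi'$. Any lift of $\xi'$ to $H^2(Z,\pi_*\Gm)$ defines a class $\alpha\in\Br_\pi(V)$ with $\theta(\alpha)=\xi$.
\end{lemma}

\begin{proof}
Let $\cK$ be the cone of $\Gm\to R\pi_*\Gm$. Its cohomology sheaves vanish in negative degrees, and the one in degree $0$ is $\cM$. We have an exact sequence
\begin{multline*}
\Pic(Z)\to\Pic(V)\to H^1(Z,\cK)\to\Br(Z)\\ \to\Br(V)\to H^2(Z,\cK)\to H^3(Z,\Gm),
\end{multline*}
and a similar one for $\tilde Z$. The hypotheses give $H^1(\tilde Z,\cK)=0$. The Hochschild--Serre spectral sequence then identifies $H^2(G,M_\pi)$ with the kernel of $H^2(Z,\cK)\to H^2(\tilde Z,\cK)$. The inverse image of this kernel in $\Br(V)$ is $\Br_\pi(V)$, which proves (1).

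The sequence $1\to\Gm\to\pi_*\Gm\to\cM\to1$ maps to the triangle defining $\cK$, and the inclusion $H^2(G,M_\pi)\to H^2(Z,\cK)$ factors through $H^2(Z,\cM)$. This proves (2).
\end{proof}

The lemma applies to $\pi:X\to S$. Indeed, $\pi$ is smooth and dominant, $\tilde X$ is open in an affine space over the regular scheme $\tilde S$, and $E(X)/E$ is purely transcendental.

Let us check that $M_\pi=M$. If $S'$ is connected and \'etale over $\tilde S$, a unit on $X_{S'}$ is uniquely the product of a unit $u$ on $U_{S'}$ and a Laurent monomial in the $x_\omega$ with $\omega\ne\omega_*$. The divisor of $u$ on $\A^m_{S'}$ determines $u$ up to $\cO(S')^\times$. Since $\Pic(\A^m_{S'})=\Pic(S')$, every divisor supported outside $U_{S'}$ arises in this way locally on $S'$. Hence $M_\pi=M$, where $\omega$ is represented by $x_\omega$, and $\sigma$ is represented locally by $P_\sigma$.

A valuation $w$ of $E(X)$ gives a linear form $w:M\to\Z$. It sends $\omega$ to $w(x_\omega)$, and on $\Z[\Sigma]$ it is the form attached to $w|_{E(t)}$. Let us say that $\xi\in H^2(G,M)$ is {\it unramified} if, for every valuation $w$ of $E(X)$, the character $w_*\xi$ of the stabilizer $G_w$ of the valuation is zero. It suffices to check this on elements of prime power order.

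\begin{prop}\label{residue}
The group $\Bru(X/S)$ consists of the $\alpha\in\Br_\pi(X)$ such that $\theta(\alpha)$ is unramified.
\end{prop}

\begin{proof}
Let $\alpha\in\Bru(X/S)$. By Theorem \ref{purity} (1), we have $\alpha\in\Br(X)$. The image of $\alpha$ in $\Br(E(X))$ comes from the ring of each valuation of $E(X)$. As $E(X)$ is the function field of a projective space over $\tilde S$, Theorem \ref{purity} shows that this image comes from $\Br(\tilde S)$. So $\alpha\in\Br_\pi(X)$.

Now let $\alpha$ be any element of $\Br_\pi(X)$, and let $R$ be the ring of a nontrivial valuation of $k(X)$. The morphism $j:\Spec k(X)\to\Spec R$ maps to $\pi$. The scheme $\Spec R\times_S\tilde S$ is the spectrum of a semilocal Dedekind ring with fraction field $E(X)$. Hence Lemma \ref{relative} applies to $j$, and $M_j=\Z[W]$, where $W$ is the set of normalized valuations of $E(X)$ above $R$. The components of the map $M\to\Z[W]$ are the forms $w\in W$.

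By Lemma \ref{relative} (1), the class $\alpha$ lies in $\Br(R)$ if and only if $\theta(\alpha)$ maps to $0$ in $H^2(G,\Z[W])$. By Lemma \ref{detect} (1), this means that $w_*\theta(\alpha)=0$ for all $w\in W$. To conclude, note that every nontrivial valuation of $E(X)$ is a multiple of such a $w$, for some $R$.
\end{proof}

\begin{prop}\label{combinatorial}
The unramified classes of $H^2(G,M)$ are exactly the elements of $C(L,f)$.
\end{prop}

\begin{proof}
We first show that an unramified class $\xi$ vanishes on each $G_\omega$. This group permutes the basis $\Sigma\sqcup(\Omega\setminus\{\omega\})$ of $M$. Let $1_\omega\in\Z^\Omega$ be the characteristic function of $\omega$, and let $v_\sigma$ be the order of vanishing along $\sigma$. In the notation of Lemma \ref{gauss}, the coordinate forms of $\sigma$ and of $\omega'\ne\omega$ are given by the valuations $w_{v,\lambda}$ with
$$(v,\lambda)=(v_\sigma,\,e_\sigma1_\omega)\qquad\text{and}\qquad(v,\lambda)=(0,\,1_{\omega'}-1_\omega).$$
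Each of these valuations is fixed by the stabilizer in $G_\omega$ of the corresponding basis element. By Lemma \ref{detect} (1), $\xi$ vanishes on $G_\omega$.

By Lemma \ref{adamson}, it remains to consider a class $\xi$ represented by a pair $(\varphi,\psi)$. Let $g$ have prime power order, and let $v$ be a valuation of $E(t)$ fixed by $g$. Then $v$ induces a map of $\langle g\rangle$-lattices
$$M\to M_v=M(\Z,v(f)).$$
Let $\xi_{g,v}\in H^2(\langle g\rangle,M_v)$ be the image of $\xi$. We claim that $\xi$ is unramified if and only if all the $\xi_{g,v}$ vanish.

If $w$ is a valuation of $E(X)$ fixed by $g$, with restriction $v$ to $E(t)$, then the form $w$ factors through an invariant form on $M_v$. So the condition is sufficient. Conversely, an invariant form on $M_v$ is a pair $(r,\lambda)$, with $r\in\Z$ and $\lambda\in\Z^\Omega$ fixed by $g$, such that $\sum\lambda_\omega=rv(f)$. After a change of sign we have $r\ge0$. The pull-back of the form to $M$ is then given by the valuation $w_{rv,\lambda}$, which is fixed by $g$. If $\xi$ is unramified, every invariant form therefore kills $\xi_{g,v}$, and $\xi_{g,v}=0$ by Lemma \ref{detect} (2). This proves the claim.

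The class $\xi_{g,v}$ is represented by $(v\circ\varphi,\psi)$. By Lemma \ref{adamson}, applied to $\langle g\rangle$, and by Lemma \ref{cyclic}, it vanishes if and only if \eqref{cong} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{residue} and \ref{combinatorial}, the group $\Bru(X/S)$ is the inverse image of $C(L,f)$ under $\theta$. Now apply Lemma \ref{relative} (1).
\end{proof}

\section{Unramified Brauer groups and generators}\label{generators}

From now on, $S=\Spec k$. Choose the polynomials $P_\sigma\in E[t]$ to be monic for the lexicographic order. They are then permuted by $G$, and
$$f=a\prod_{\sigma\in\Sigma}P_\sigma^{e_\sigma},\qquad a\in k^\times.$$
The group $C(L,f)$ does not depend on the leading coefficient $a$.

\head{The general case}

Let $(\varphi,\psi)$ represent $\xi\in C(L,f)$, and write $\varphi=\sum\varphi_\sigma\sigma$. Set
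$$b(\omega_0,\omega_1,\omega_2)=\prod_{\sigma\in\Sigma}P_\sigma^{\varphi_\sigma(\omega_0,\omega_1,\omega_2)}\prod_{\omega\in\Omega}x_\omega^{-\psi(\omega,\omega_0,\omega_1,\omega_2)}.$$
Through $\gamma\mapsto\gamma\omega_*$, we regard $b$ and $a^\psi$ as homogeneous cochains of $\cG_k$, with values in $k_s[X]^\times$ and $k_s^\times$ respectively.

\begin{theo}\label{gen}
Up to sign, $\partial\xi$ is the class of $a^\psi$ in $H^3(k,k_s^\times)$. If $a^\psi=\delta\beta$ for a continuous cochain $\beta$ with values in $k_s^\times$, then $\beta b$ is a $2$-cocycle. Its class $\alpha_\xi$ belongs to $\Bru(X_f)$, and $\theta(\alpha_\xi)=\xi$.

In particular, $\Bru(X_f)/\img(\Br(k))\simeq C(L,f)$ if $a=1$, or if $k$ is a local or global field.
\end{theo}

\begin{proof}
The equivariant homomorphism $\Z[\Sigma]\oplus\Z[\Omega]\to E[X]^\times$ given by $\sigma\mapsto P_\sigma$ and $\omega\mapsto x_\omega$ sends $\nu-e$ to $a$, and $\varphi-h\psi$ to $b$. Thus $b$ lifts a cocycle representing $\xi$. By \eqref{homotopy}, we have $\delta(\varphi-h\psi)=\psi(e-\nu)$, and so $\delta b=a^{-\psi}$. The first assertions now follow from Lemma \ref{relative} (2) and Propositions \ref{residue} and \ref{combinatorial}. For the last one, recall that $H^3(k,k_s^\times)=0$ for local and global fields.
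\end{proof}

For $y\in k[X]^\times$ and $\chi\in\Hom(G,\Q/\Z)=H^2(G,\Z)$, let $(y,\chi)=y\cup\chi$ be the class of the associated cyclic algebra. By Lemma \ref{relative} (2), it lies in $\Br_\pi(X)$, and $\theta$ sends it to the cup product of $\chi$ with the class of $y$ in $M^G$. Proposition \ref{residue} therefore gives the following.

\begin{lemma}\label{symbols}
A sum $\sum_j(y_j,\chi_j)$ of such classes lies in $\Bru(X)$ if and only if $\sum_jw(y_j)\chi_j(g)=0$ for all valuations $w$ of $E(X)$ and all $g\in G_w$. It suffices to consider $g$ of prime power order. \qed
\end{lemma}

\head{Algebras with a cyclic factor}

\begin{notation}
Let $L=K\times\prod_{i\in I}K_i$, where the $K_i$ are fields and $K/k$ is cyclic of any degree $n$. Let $\chi$ be an injective character of $\Gal(K/k)$, and let $N_i\in k[X]^\times$ be the norm of the component of $x$ in $K_i$. Let $f=a\prod_{j\in J}P_j^{e_j}$ be the factorization of $f$ over $k$.

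Set $n_i=[KK_i:K_i]$ for $i\in I$. For $j\in J$, let $n/n_j$ be the number of irreducible factors of $P_j$ over $K$. For $g\in G$ of prime power order, let $n(g)$ be the order of $\chi(g)$, and let $d_i(g)$ be the least length of an orbit of $g$ on $\Hom_k(K_i,E)$.

Let $C_\chi(L,f)$ be the set of $c\in\bigoplus_{s\in I\sqcup J}\Z/n_s\Z$ with the following property. For every $g$ of prime power order and every valuation $v$ of $E(t)$ fixed by $g$, there is an integer $z$ such that
\begin{equation}\label{cyccong}
d_i(g)(c(i)-z)\equiv0\quad(i\in I),\qquad\sum_{j\in J}(c(j)-ze_j)v(P_j)\equiv0
\end{equation}
modulo $n(g)$. The proof below shows that this does not depend on the integers chosen to represent $c$. Let $D$ be the subgroup generated by the element with $c(i)=1$ and $c(j)=e_j$.
\end{notation}

\begin{theo}\label{cyc}
In any characteristic, the formula
$$u(c)=\sum_{i\in I}c(i)(N_i,\chi)-\sum_{j\in J}c(j)(P_j,\chi)$$
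defines an isomorphism $C_\chi(L,f)/D\to\Bru(X_f)/\img(\Br(k))$. Moreover, $\partial$ vanishes on $C(L,f)$.
\end{theo}

\begin{proof}
First regard $X$ as the variety $N_{K/k}(x_0)=f/\prod N_i$, as in Remark \ref{move}, and use $K$ as the splitting field. Set $H=\Gal(K/k)$, and let $\Sigma'$ be the set of irreducible factors over $K$ of the $N_i$ and the $P_j$. Then $\Bru(X)/\img(\Br(k))$ is contained in $\Br_\pi(X)/\img(\Br(k))$, which embeds in $H^2(H,M')$, where
$$0\to\Z\to\Z[\Sigma']\oplus\Z[H]\to M'\to0$$
is exact. The orbits of $H$ on $\Sigma'$ are indexed by $s\in I\sqcup J$, and have stabilizers of order $n_s$. The orbit $s$ contributes to $H^2(H,\Z[\Sigma'])$ a cyclic group of order $n_s$, generated by the cup product of $\chi$ with the sum of the orbit. As $H^3(H,\Z)=0$, it follows that $\theta\circ u$ is an isomorphism
$$\Big(\bigoplus_s\Z/n_s\Z\Big)/D\to H^2(H,M').$$
So every unramified class is $u(c)$ modulo constants, for a unique $c$ modulo $D$.

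We return to $E$ and $G$, and use Lemma \ref{symbols} to decide when $u(c)$ is unramified. Fix $g$ and $v$. On the group $\Z\oplus n(g)\Z\oplus\bigoplus_id_i(g)\Z$, with coordinates $(r,l_0,(l_i))$, consider the homomorphisms
\begin{align*}
\Psi&=l_0+\sum_il_i-rv(f)\in\Z,\\
\Phi&=\Big(\sum_ic(i)l_i-r\sum_jc(j)v(P_j)\Big)\chi(g)\in\Q/\Z.
\end{align*}
A valuation $w$ that is fixed by $g$ and extends $rv$ gives the element $(r,w(N_{K/k}(x_0)),(w(N_i)))$ of $\Ker\,\Psi$. By Lemma \ref{gauss}, all elements of $\Ker\,\Psi$ with $r\ge0$ arise in this way. Hence $u(c)$ is unramified if and only if $\Phi$ vanishes on $\Ker\,\Psi$ for all $g$ and $v$.

Since $\Q/\Z$ is divisible, this vanishing means that $\Phi=\rho\Psi$ for some $\rho\in\Q/\Z$. On the coordinate $l_0$ the equality reads $n(g)\rho=0$, that is, $\rho=z\chi(g)$ for an integer $z$. On the other coordinates it then reads \eqref{cyccong}. This proves the first assertion.

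In particular, the order of $\Bru(X_f)/\img(\Br(k))$ does not depend on $a$. For $a=1$ it is the order of $C(L,f)$, by Theorem \ref{gen}. Hence $\partial$ vanishes on $C(L,f)$ for all $a$.
\end{proof}

\begin{remark}
Suppose that $f$ is constant and that $n$ is a power of a prime $p$. Then \eqref{cyccong} says that $c(i)\equiv z$ modulo $q_i(g)=n(g)/\gcd(n(g),d_i(g))$ for all $i$. These congruences have a common solution $z$ if and only if any two of them do. Moreover, $p^\mu$ divides $q_i(g)$ exactly when the conjugacy class of $g$ lies in the set $\Gamma_i^\mu$ of \cite{BL}. Thus $C_\chi(L,f)$ is the group $C(L)$ of \cite{BL}. We recover their main theorem, now also in characteristic $p$.
\end{remark}

\begin{example}
Let $G\simeq(\Z/n\Z)^2$, and let $L$ be a product of $r\geq 2$ pairwise linearly disjoint cyclic subfields of $E$ of degree $n$. Let $m=1$ and $f=aP_1\cdots P_s$, with distinct monic irreducible $P_j$. Assume that each $k[t]/(P_j)$ is a cyclic subfield of $E$ of degree $n$, linearly disjoint from each factor of $L$. Then
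$$\Bru(X_f)/\img(\Br(k))\simeq(\Z/n\Z)^{r+s-2}.$$
Indeed, all the $n_i$ and $n_j$ equal $n$, so it suffices to see that every $c$ satisfies \eqref{cyccong}. Given $g$, the number $d_i(g)$ is the order of $g$ for all $i$ with at most one exception. If $v$ is centred at a root of $P_j$, there is no exception, and we take $z=c(j)$. Otherwise $n$ divides all the $v(P_j)$, and we take $z=c(i)$ for the exceptional $i$, if there is one. For $s=0$ and $n$ a prime power, this is the example in the introduction of \cite{BL}.
\end{example}

\section{Several variables}\label{several}

\head{Products of linear forms}

Let $L$ be arbitrary again. The group $A_L$ of the introduction consists of the characters of $G$ that vanish on all the $G_\omega$. It is killed by $d=[L:k]$.

Let $f=a\ell_1\cdots\ell_s$, where $s\ge1$ and the $\ell_j$ are nonzero, pairwise non-proportional linear forms over $k$. A {\it pencil} is a maximal subset $Z\subset\{1,\dots,s\}$ such that the $\ell_j$ with $j\in Z$ span a plane. Let $R$ be the group of $(\chi_j)\in A_L^s$ such that
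\begin{equation}\label{aomoto}
\sum_{j\in Z}(\chi_j-\chi_i)=0\qquad\text{for every pencil $Z$ and every $i\in Z$.}
\end{equation}
It contains the diagonal copy of $A_L$.

\begin{theo}\label{arr}
The map $(\chi_j)\mapsto\sum_j(\ell_j,\chi_j)$ induces an isomorphism
$$R/A_L\to\Bru(X_f)/\img(\Br(k)).$$
\end{theo}

\begin{proof}
Here $M=\Z[\Omega]\oplus\bigoplus_{j\ge2}\Z\ell_j$ as a $G$-module. Consider a class in $H^2(G,M)$ that vanishes on all the $G_\omega$. Its first component is zero by Lemma \ref{detect} (1), and the others lie in $A_L$. So, modulo constants, each unramified class is uniquely of the form $\sum_{j\ge2}(\ell_j,\chi_j)$ with $\chi_j\in A_L$. For $\chi\in A_L$, the projection formula gives $(f,\chi)=(N_{L/k}(x),\chi)=0$, so the diagonal maps to constant classes. It remains to prove that, for $(\chi_j)\in A_L^s$, the class $\alpha=\sum(\ell_j,\chi_j)$ is unramified if and only if \eqref{aomoto} holds.

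Suppose that $\alpha$ is unramified, and let $Z$ be a pencil containing $i$. Choose coordinates such that $t_1=\ell_i$ and such that $t_1,t_2$ span the plane of $Z$. Choose $r\ge0$ with $r+|Z|$ divisible by $d$. Let $v$ be the monomial valuation with weights $(r+1,1,0,\dots,0)$. Then $v(f)=r+|Z|$. Taking $\lambda$ constant in Lemma \ref{gauss}, we get an extension of $v$ fixed by $G$. Lemma \ref{symbols} gives $r\chi_i+\sum_{j\in Z}\chi_j=0$. This is \eqref{aomoto}, because $d\chi_i=0$.

Conversely, assume \eqref{aomoto}. Let $w$ be a valuation of $E(X)$, and choose $i$ with $w(\ell_i)$ maximal. The pencils containing $i$ partition the remaining indices. If $j,j'\ne i$ lie in one of them, then $\ell_{j'}$ is a combination of $\ell_j$ and $\ell_i$. So $w(\ell_{j'})\ge w(\ell_j)$, and equality holds by symmetry. Hence \eqref{aomoto} gives $\sum_jw(\ell_j)(\chi_j-\chi_i)=0$, that is,
$$\sum_jw(\ell_j)\chi_j=w(f)\chi_i .$$
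For $g\in G_w$, the integer $w(f)=\sum w(x_\omega)$ is an integral combination of the lengths of the orbits of $g$ on $\Omega$. Each of these lengths kills $\chi_i(g)$, since $\chi_i\in A_L$. By Lemma \ref{symbols}, $\alpha$ is unramified.
\end{proof}

The equations \eqref{aomoto} are the known equations for the $1$-cocycles of the Aomoto complex of the arrangement; see \cite[Lemma 3.1]{PS}. Thus, if $L$ is a cyclic field of prime degree $p$, the dimension of $\Bru(X_f)/\img(\Br(k))$ over $\Z/p\Z$ is the Aomoto--Betti number $\beta_p$. For the arrangement in the introduction, these numbers are computed in \cite{MP}. The computation with coefficients in $A_L$ is the same.

\begin{coro}\label{braid}
Let $f=a\prod_{1\le i<j\le m}(t_i-t_j)$. Then $\Bru(X_f)/\img(\Br(k))$ is isomorphic to $A_L[3]$ if $m=3$ or $4$, and is zero if $m\ge5$. For $m=4$, its elements are the classes displayed in the introduction.
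\end{coro}

\begin{proof}
The pencils are the sets $\{ij,il,jl\}$ and the sets of two disjoint pairs. The latter give $\chi_{ij}=\chi_{i'j'}$ whenever the pairs are disjoint. For $m\ge5$ this forces all the $\chi_{ij}$ to be equal. For $m=3$ or $4$ there remain the three unknowns $\chi_{12},\chi_{13},\chi_{23}$, and we may normalize $\chi_{23}=0$. Then \eqref{aomoto} reduces to $\chi_{13}=-\chi_{12}$ and $3\chi_{12}=0$.
\end{proof}

\head{Components in general position}

Suppose that $e_\sigma=1$ for all $\sigma$. Let $L'$ be the \'etale algebra corresponding to the $G$-set $\Sigma$. The $P_\sigma$ are the conjugates of a polynomial $Q\in L'[t]$, and $f=aN_{L'/k}(Q)$. Hence $(t,x)\mapsto(x,Q(t)^{-1})$ maps $X_f$ to the variety $Y$ with equation $N_{(L\times L')/k}(y)=a$.

\begin{prop}\label{transversal}
Assume that for all $\sigma\ne\tau$ in $\Sigma$ there is a point of $\A^m_E$, fixed by $G_\sigma\cap G_\tau$, at which $P_\sigma,P_\tau$ form a regular system of parameters and the other factors of $f$ are units. Then pull-back gives an isomorphism
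$$\Bru(Y)/\img(\Br(k))\simeq\Bru(X_f)/\img(\Br(k)).$$
\end{prop}

\begin{proof}
The morphism identifies the lattices $M$ of the two varieties, compatibly with $\theta$ and $\partial$. We must show that they have the same unramified classes in $H^2(G,M)$. By Lemma \ref{gauss}, every linear form on $M$ comes from a valuation of $E(Y)$ with the same stabilizer. So a class unramified for $Y$ is unramified for $X_f$.

Conversely, let $\xi$ be unramified for $X_f$. By Proposition \ref{combinatorial}, it vanishes on the $G_\omega$, and it suffices to show that it vanishes on each $G_\sigma$, since there are no congruences to check for $Y$. The group $G_\sigma$ permutes the basis $\Omega\sqcup(\Sigma\setminus\{\sigma\})$ of $M$. The coordinate form of $\omega$ is given by $w_{v_\sigma,1_\omega}$. For $\tau\ne\sigma$, take the two monomial valuations at the given point for which $(P_\sigma,P_\tau)$ has weights $(3d-2,2)$ and $(3d-1,1)$. Extend both with $\lambda$ constant, equal to $3$. These extensions are fixed by $G_\sigma\cap G_\tau$, and the difference of their linear forms is the coordinate form of $\tau$. We conclude by Lemma \ref{detect} (1).
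\end{proof}

\begin{example}
Let $L'=k[\vartheta]$ be \'etale and split by $E$, and let
$$f=aN_{L'/k}(t_1+\vartheta t_2+\dots+\vartheta^{m-1}t_m).$$
For $m\ge3$, any three of the conjugate linear forms are independent. So Proposition \ref{transversal} applies, and the group does not depend on $m$. For $m=2$ it can be larger. If $L$ is a quadratic field and $L'=k^4$, Theorem \ref{arr} gives $(\Z/2\Z)^2$ for $m=2$, and $0$ for $m\ge3$.
\end{example}

\section{An application to zero-cycles}\label{hasse}

Let $k$ be a number field and $m\ge1$. Let $X^c$ be a smooth compactification of $X_f$ to which the projection to $\PP^m_k$ extends. Suppose given, for each place $\mathfrak p$ of $k$, a zero-cycle $z_{\mathfrak p}$ of degree $1$ on $X^c\times_kk_{\mathfrak p}$. With $\alpha_\xi$ as in Theorem \ref{gen}, the formula
$$\xi\mapsto\sum_{\mathfrak p}\mathrm{inv}_{\mathfrak p}\,\alpha_\xi(z_{\mathfrak p})$$
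defines a character of $C(L,f)$. By the reciprocity law, it does not depend on the choices made in defining the $\alpha_\xi$.

\begin{coro}
The variety $X^c$ has a zero-cycle of degree $1$ if and only if this character is zero for some family $(z_{\mathfrak p})$. In particular, if $C(L,f)=0$, the Hasse principle holds for zero-cycles of degree $1$ on $X^c$.
\end{coro}

\begin{proof}
Harpaz and Wittenberg \cite[Theorem 1.4]{HW} prove that the Brauer--Manin obstruction to the existence of a zero-cycle of degree $1$ is the only one for a smooth proper variety fibred over $\PP^m_k$ whose generic fibre is birational to a torsor under a torus. By Theorem \ref{gen}, the $\alpha_\xi$ represent all of $\Br(X^c)/\img(\Br(k))$.
\end{proof}

\end{document}
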